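\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Psiz}{\Psi^{(0)}}
\newcommand{\Psii}{\Psi^{(\infty)}}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
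\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Global solutions of the tt*-Toda equations]
{The Riemann-Hilbert problem for the tt*-Toda equations:
a short proof of global solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guest, Its and Lin posed a Riemann-Hilbert problem for the tt*-Toda
equations, determined when it produces a globally smooth solution, and
found the monodromy data of all such solutions. We give a short proof of
these results, for any number of unknown functions. The main point is that
one solution of the associated linear system, obtained from a Volterra
equation, is recessive at both poles and generates all the canonical
solutions. This gives the connection matrix directly, and with it the
solution of the Riemann-Hilbert problem. The nonlinear analysis reduces to
a single differential inequality.
\end{abstract}

\maketitle

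\section{Introduction}\label{intro}

Among the tt* equations of Cecotti and Vafa \cite{CV91}, the best
understood are the tt*-Toda equations
\begin{equation}\label{toda}
2(w_j)_{z\bar z}=-e^{2(w_{j+1}-w_j)}+e^{2(w_j-w_{j-1})},
\qquad w_0+\cdots+w_n=0.
\end{equation}
Indices are taken modulo $N=n+1\ge2$. We consider real solutions which
depend only on $x=|z|$, and call a solution {\em global} if it is smooth
for $0<x<\infty$. Put
\[
w=\diag(w_0,\dots,w_n),\qquad \Pi=(\de_{i+1,j}),\qquad W=e^{-w}\Pi e^{w}.
\]
Then (\ref{toda}) reads $(xw_x)_x=2x[W^t,W]$. This is equivalent to the
compatibility condition $A_x-B_\mu+[A,B]=0$ of the pair
\begin{equation}\label{lax}
\begin{cases}
\ \Psi_\mu=A\Psi, & A=-\mu^{-2}xW-\mu^{-1}xw_x+xW^t,\\
\ \Psi_x=B\Psi, & B=\mu^{-1}W+\mu W^t.
\end{cases}
\end{equation}
The $\mu$-equation has irregular poles at $0$ and $\infty$. Its monodromy
data amounts to a connection matrix between the poles, together with Stokes
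multipliers $\si=(\si_1,\dots,\si_n)\in\C^n$. We record the latter in the
polynomial
\[
q_\si(\la)=\la^N-\si_1\la^{N-1}-\cdots-\si_n\la-1.
\]

In \cite{GIL2}, working with $n=3$ and $w_j+w_{3-j}=0$, Guest, Its and Lin
postulated a value for the connection matrix and posed the resulting
Riemann-Hilbert problem. They solved it for all $x>0$, by the Vanishing
Lemma, when the Stokes matrix $S$ satisfies $S+S^t>0$ (their Theorem 5.4).
With the p.d.e.\ results of \cite{GL},\cite{GIL1} and further asymptotic
analysis, they deduced that every global solution has the postulated
connection matrix (Theorem 5.5), and that the Riemann-Hilbert problem gives
a global solution precisely when

\smallskip
\no$(*)$\quad {\em all roots of $q_\si$ lie on the unit circle}

\smallskip
\no(Theorem 5.6). The case of general $n$ is treated in \cite{GIL4} and, by
means of harmonic bundles, by Mochizuki \cite{Mo13}.

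Our purpose is to give a short proof of all this, for every $n$ and without
any anti-symmetry assumption. The result is Theorem \ref{main}, and the
three theorems just quoted are recovered in Corollary \ref{four}. The proof
has three parts.

\smallskip
\no{\em The connection matrix:} We compute it instead of postulating it. By
cyclic symmetry, the canonical solutions at either pole are generated by
one recessive solution. The two recessive solutions coincide, because each
of them is the solution of the $x$-equation which is recessive as
$x\to\infty$. Hence the canonical solutions themselves solve the
Riemann-Hilbert problem, for every $x>0$.

\smallskip
\no{\em The Stokes data:} As $x\to0$ we have $xW\to0$. Because the
monodromy is constant, this alone forces $xw_x$ to converge, and the limit
determines $\si$.

\smallskip
\no{\em Existence:} One scalar inequality (Lemma \ref{ahlfors}) controls
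$w$ at both ends of $(0,\infty)$. It also shows that solutions of two-point
boundary value problems converge to the required global solutions.

\smallskip
Beyond standard analysis, the only result that we quote is the classical
existence of canonical solutions at an irregular pole. In particular, no
use is made of the Vanishing Lemma or the Fredholm theory behind it, of
comparison theorems for elliptic systems, or of loop group factorizations.

Section \ref{data} computes the monodromy data, and section \ref{rhp}
states the Riemann-Hilbert problem. Section \ref{large} treats large $x$;
it is needed only for the necessity of $(*)$ and for the asymptotics at
infinity. The main theorem is proved in section \ref{all}, and section
\ref{others} discusses the earlier work on which we draw. The estimates for
(\ref{toda}) are proved in an appendix, which is independent of the other
sections.

\section{Monodromy data of a global solution}\label{data}

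In this section $w$ is a global solution. We need only the following facts
about it (Proposition \ref{ends}): for some $\ka>0$,
\begin{equation}\label{decay}
w,\,w_x=O(e^{-\ka x})\ \text{ as }x\to\infty,
\qquad xW\to0\ \text{ as }x\to0.
\end{equation}
We write $\ii=\sqrt{-1}$ and $\om^\al=e^{2\pi\ii\al/N}$. Rows and columns
are numbered $0,\dots,n$. The standard basis vectors are $\mathbf e_j$, and
the matrix units are $e_{ij}$. Let
\[
d=\diag(\om^j),\qquad \Om=(\om^{ij}),\qquad
\La=\diag(\La_j)=x(\mu d+\mu^{-1}d^{-1}).
\]
Then $\Om\Pi^t\Om^{-1}=d$, $\Om\Pi\Om^{-1}=d^{-1}$ and
$\Om^{-1}\Pi\Om=d$.

\subsection{Canonical solutions} $ $

For $i\ne j$, let $\ell_{ij}$ be the ray on which $(\om^i-\om^j)\mu<0$.
Solutions of (\ref{lax}) are defined on the universal cover of $\C^\ast$,
where the rays are
\begin{equation}\label{rays}
\ell_{j+k,j}:\quad \arg\mu=\tfrac\pi2-\tfrac{(2j+k)\pi}{N}
\qquad(j\in\Z,\ 1\le k\le n).
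\end{equation}
We use $\Si$ for an open sector between consecutive rays, and $\hat\Si$ for
the same sector widened by $\pi/2$ on each side.

The following is classical (\cite{FIKN}, Proposition 1.1 and Theorem 1.4).
{\em Consider $\Phi_\xi=(u+A_1\xi^{-1}+A_2\xi^{-2})\Phi$, where
$u=\diag(u_j)$ has distinct entries and $A_1$ has zero diagonal. For each
sector $\Si$ between consecutive rays $(u_i-u_j)\xi<0$, there is a unique
fundamental solution such that $\Phi e^{-\xi u}\to I$ as $\xi\to\infty$,
uniformly on closed subsectors of $\hat\Si$.}

The diagonal entries of $\Om w_x\Om^{-1}$ are $\frac1N\tr w_x=0$. So this
applies to $\Om e^{-w}\Psi$ with $\xi=\mu$, and to $\Om e^{w}\Psi$ with
$\xi=1/\mu$. In both cases the rays in the $\mu$-plane are the $\ell_{ij}$.
For fixed $x$ we obtain unique solutions $\Psii_\Si,\Psiz_\Si$ of the
$\mu$-equation such that, in $\hat\Si$,
\begin{equation}\label{canonical}
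\Om e^{-w}\Psii_\Si e^{-\La}\to I\ \ (\mu\to\infty),
\qquad
\Om e^{w}\Psiz_\Si e^{-\La}\to I\ \ (\mu\to0).
\end{equation}

Since $dWd^{-1}=\om^{-1}W$, the operator
\[
(T\psi)(\mu)=d\,\psi(\om^{-1}\mu)
\]
preserves both equations (\ref{lax}). We regard it as an automorphism of
the $N$-dimensional space of vector solutions of the $\mu$-equation. From
$d\Om^{-1}=\Om^{-1}\Pi$, $\La(\om^{-1}\mu)=\Pi^{-1}\La(\mu)\Pi$ and
uniqueness, we have
\begin{equation}\label{cyclic}
T\Psi_\Si=\Psi_{\om\Si}\,\Pi
\end{equation}
at either pole.

\subsection{Stokes factors} $ $

If $\Si'$ follows $\Si$ anticlockwise across a ray $\ell$, the Stokes
factor $Q_\ell$ is defined by $\Psi_{\Si'}=\Psi_\Si Q_\ell$. For $j\in\Z$,
let $U_j$ be the half-plane
\[
\tfrac\pi2<\arg\mu+\tfrac{2\pi j}N<\tfrac{3\pi}2.
\]
By (\ref{rays}), the ray $\ell_{j+k,j}$ lies inside $U_{j+k}$. It also lies
in the gap between $U_{j+N}$ and $U_j$, at an angle of at least $\pi/N$
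from each.

\begin{lemma}\label{stokes}
The following hold at either pole.

\no(a) The characteristic polynomial of $T$ has the form $q_\si$, and
\begin{equation}\label{Q}
Q_\ell=I+\sum_{(i,j):\ \ell_{ij}=\ell}\si_{i-j}\,e_{ij}.
\end{equation}

\no(b) Column $0$ of $\Psi_\Si$ is the same solution $\phi_0$ for all $\Si$
which meet $U_0$. Every column of every $\Psi_\Si$ has the form
$f(T)\phi_0$, where the Laurent polynomial $f$ depends only on $\si$, $\Si$
and the position of the column.
\end{lemma}

\begin{proof}
By (\ref{canonical}), $e^\La Q_\ell e^{-\La}\to I$ as $\mu$ approaches the
pole in the open half-plane bisected by $\ell$. We have
\[
\re(\La_i-\La_j)=x(1+|\mu|^{-2})\re\big((\om^i-\om^j)\mu\big).
\]
Hence $Q_\ell$ has unit diagonal, and an off-diagonal entry $(i,j)$
vanishes unless $\ell=\ell_{ij}$. By (\ref{cyclic}),
$Q_{\om\ell}=\Pi Q_\ell\Pi^{-1}$, so the entry belonging to $\ell_{j+k,j}$
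depends only on $k$. Thus (\ref{Q}) holds for some $\si$.

It follows that column $j$ (mod $N$) of $\Psi_\Si$ is the same solution
$\phi_j$ for all $\Si$ which meet $U_j$. By (\ref{cyclic}),
$\phi_j=T^{-j}\phi_0$. As $\Si$ moves from $U_{j+N}$ to $U_j$, column $j$
changes only at the rays $\ell_{j+k,j}$, for $k=n,\dots,1$. At such a ray it
gains $\si_k$ times column $j+k$, which is $\phi_{j+k}$ because the ray lies
in $U_{j+k}$. So its successive values are the partial sums of
\begin{equation}\label{relation}
\phi_{j+N}+\si_n\phi_{j+n}+\cdots+\si_1\phi_{j+1}=\phi_j.
\end{equation}
This proves (b), and shows that $\phi_0$ is a cyclic vector for $T$. For
$j=-N$, (\ref{relation}) says that $q_\si(T)\phi_0=0$. Therefore $q_\si$ is
the characteristic polynomial of $T$.
\end{proof}

As $T$ does not refer to a pole, $\si$ is the same at $0$ and at $\infty$.

\subsection{Connection matrix} $ $

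\begin{proposition}\label{connection}
$\Psiz_\Si=\Psii_\Si$ for every $\Si$ and every $x>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{stokes} it suffices to show that
$\phi_0^{(0)}=\phi_0^{(\infty)}$. Let $\theta=\arg\mu$ satisfy
$|\theta-\pi|<\pi/N$, and put
\[
v=\Om^{-1}\mathbf e_0=\tfrac1N(1,\dots,1)^t,\quad
\be=\mu+\mu^{-1},\quad D=\mu\Pi^t+\mu^{-1}\Pi-\be I.
\]
The matrix $D$ is normal and $Dv=0$. Its other eigenvalues have real parts
\begin{equation}\label{gap}
(|\mu|+|\mu|^{-1})\big(\cos(\theta+\tfrac{2\pi j}N)-\cos\theta\big)>0
\qquad(1\le j\le n).
\end{equation}
Hence $\|e^{-sD}\|\le1$ for $s\ge0$. For $s>0$, as $\mu$ tends to either
pole along $\theta=\pi$, the matrix $e^{-sD}$ tends to the orthogonal
projection $P$ onto $\C v$.

\smallskip
\no{\em Step 1: a solution of the $x$-equation.}
The substitution $\psi=e^{x\be}e^{\pm w}y_\pm$ converts $\psi_x=B\psi$ to
$(y_\pm)_x=(D+R_\pm)y_\pm$, where
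\begin{align*}
R_+&=-w_x+\mu^{-1}(e^{-2w}\Pi e^{2w}-\Pi),\\
R_-&=\phantom{-}w_x+\mu\,(e^{2w}\Pi^te^{-2w}-\Pi^t).
\end{align*}
By (\ref{decay}), $R_\pm=O(e^{-\ka x})$, locally uniformly in $\mu$. By
variation of constants, the solutions which tend to $v$ as $x\to\infty$ are
the solutions, bounded near $x=\infty$, of the Volterra equation
\begin{equation}\label{volterra}
y_\pm(x)=v-\int_x^\infty e^{-(s-x)D}R_\pm(s)\,y_\pm(s)\,ds.
\end{equation}
The $r$-th term of its iteration series is bounded by
$|v|\big(\int_x^\infty\|R_\pm\|\big)^r/r!$. So there is exactly one such
solution, and it is holomorphic in $\mu$. Likewise, the only solution which
tends to $0$ is zero. As $w\to0$, both signs give the same $\psi$, and
\[
\psi=e^{x\be}g,\qquad g=v+O(e^{-\ka x}),\qquad g_\mu=O(e^{-\ka x}),
\]
the last by Cauchy's estimate.

\smallskip
\no{\em Step 2: $\psi$ solves the $\mu$-equation.}
By compatibility, $\chi=\psi_\mu-A\psi$ satisfies $\chi_x=B\chi$. Now
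$A=x(\Pi^t-\mu^{-2}\Pi)+O(xe^{-\ka x})$ and
$(\Pi^t-\mu^{-2}\Pi)v=\be_\mu v$. Thus
\[
e^{-x\be}\chi=x\be_\mu g+g_\mu-Ag=O(xe^{-\ka x}),
\]
and $\chi=0$ by Step 1.

\smallskip
\no{\em Step 3: $\psi$ is recessive at both poles.}
Fix $x$, and let $\mu\to\infty$ along $\theta=\pi$. The bound on $R_+$ is
uniform for $|\mu|\ge1$, and $R_+\to-w_x$. Moreover $Pw_xv=0$, because
$\tr w_x=0$. By dominated convergence, each term with $r\ge1$ in the series
for $y_+$ tends to zero, and $y_+\to v$.

Write $\psi=\Psii_\Si\mathbf c$, where the closure of $\Si$ contains the ray
$\theta=\pi$. By (\ref{canonical}),
\[
(I+o(1))\,e^{\La-x\be I}\mathbf c=\Om y_+\to\mathbf e_0.
\]
The $0$-th diagonal entry of $e^{\La-x\be I}$ is $1$, and the others are
unbounded by (\ref{gap}). So $\mathbf c=\mathbf e_0$, that is,
$\psi=\phi_0^{(\infty)}$. The same argument with $R_-$, $y_-$ and
$\mu\to0$ gives $\psi=\phi_0^{(0)}$.
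\end{proof}

\subsection{Stokes data and asymptotics at zero} $ $

Let
\[
\cA=\{m\in\R^N\ \vert\ m_0+\cdots+m_n=0,\ \
m_{j+1}-m_j\ge-1\text{ for all $j$ mod $N$}\}.
\]
We identify $m$ with the corresponding diagonal matrix.

\begin{proposition}\label{zero}
The Stokes data $\si$ is independent of $x$. The limit
$m=\lim_{x\to0}xw_x$ exists and lies in $\cA$, and
\begin{equation}\label{qm}
q_\si(\la)=\prod_{j=0}^n(\la-\om^{\,j+m_j}).
\end{equation}
\end{proposition}

\begin{proof}
A solution of the $\mu$-equation at one value of $x$ extends uniquely to a
solution of the pair (\ref{lax}), and this extension commutes with $T$. So
$q_\si$ is independent of $x$.

On the circle $\mu=e^{\ii\theta}$ the $\mu$-equation is
$\psi_\theta=\big(-\ii xw_x+O(\|xW\|)\big)\psi$. The matrix
$e^{-\ii\theta xw_x}$ is unitary, however large $xw_x$ may be. If we
identify solutions with their values at $\mu=1$, variation of constants and
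(\ref{decay}) therefore give
\[
T=\diag\big(\om^{\,j+x(w_j)_x}\big)+o(1)\qquad(x\to0).
\]
Hence $\prod_j(\la-\om^{\,j+x(w_j)_x})\to q_\si(\la)$ coefficientwise, and
in particular $q_\si(\om^{\,j+x(w_j)_x})\to0$. The function
$\al\mapsto q_\si(\om^\al)$ on $\R$ is continuous and periodic, with
isolated zeros. As $x(w_j)_x$ is continuous in $x$, it must have a finite
limit $m_j$, and (\ref{qm}) follows.

Finally, $w=(m+o(1))\log x$, so the nonzero entries of $xW$ are
$x^{1+m_{j+1}-m_j+o(1)}$. They tend to zero, so $m\in\cA$.
\end{proof}

\section{Formulation of the Riemann-Hilbert problem}\label{rhp}

Let $\Gamma\subset\C$ be the union of the origin and the rays $\ell_{ij}$.
On each ray we label the anticlockwise side $+$ and the other side $-$.

\smallskip
\no{\bf Riemann-Hilbert problem:} {\em Given $\si\in\C^n$ and $x>0$, define
$Q_\ell$ by (\ref{Q}). Find a bounded holomorphic matrix function $Y$ on
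$\C-\Gamma$, with continuous boundary values $Y_\pm$ on each ray $\ell$,
such that}
\[
Y_+=Y_-\,e^{\La}Q_\ell e^{-\La}\ \text{ on }\ell,\qquad
Y\to I\ \text{ as }\mu\to\infty.
\]

No three points of a circle are collinear, so no ray is both an $\ell_{ij}$
and an $\ell_{jk}$. Thus $(Q_\ell-I)^2=0$ and $\det Q_\ell=1$. Liouville's
theorem, applied first to $\det Y$ and then to the ratio of two solutions,
shows that there is at most one solution. We write $Y(0,x)$ for its limit
as $\mu\to0$.

\begin{proposition}\label{solves}
Let $w$ be a global solution, with Stokes data $\si$. Then the
Riemann-Hilbert problem for $\si$ is solvable for every $x>0$, and
\begin{equation}\label{Yzero}
Y(0,x)=\Om\,e^{-2w(x)}\,\Om^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Y=\Om e^{-w}\Psii_\Si e^{-\La}$ on $\Si$. Applying (\ref{cyclic}) $N$
times shows that $Y$ descends to $\C-\Gamma$. It has the required jumps by
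Lemma \ref{stokes}, and tends to $I$ at infinity by (\ref{canonical}). By
Proposition \ref{connection} we may replace $\Psii_\Si$ by $\Psiz_\Si$. Then
(\ref{canonical}) gives (\ref{Yzero}), and so $Y$ is bounded.
\end{proof}

\section{The solution for large $x$}\label{large}

Let $L_k=|\om^k-1|$, so that $\La_i-\La_j=-xL_{i-j}(|\mu|+|\mu|^{-1})$ on
$\ell_{ij}$. We shall use the Bessel function
\[
K_0(2a)=\tfrac12\int_0^\infty e^{-a(s+1/s)}\,\frac{ds}s
\ \sim\ \tfrac12\sqrt{\pi/a}\ e^{-2a}\qquad(a\to\infty).
\]

\begin{proposition}\label{infinity}
For any $\si\in\C^n$, the Riemann-Hilbert problem is solvable for all large
$x$, and $Y(0,x)\to I$ as $x\to\infty$. The matrix
$w^\si=-\frac12\Om^{-1}\big(\log Y(0,x)\big)\Om$ is diagonal, and for some
$\eps>0$
\begin{equation}\label{modes}
\sum_{j=0}^n\om^{jk}w^\si_j(x)
=\frac{\ii N}{2\pi}\,\si_kK_0(2L_kx)+O\big(e^{-(2L_k+\eps)x}\big)
\qquad(1\le k\le n).
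\end{equation}
\end{proposition}

\begin{proof}
Regard $U_j$ as a half-plane in $\C$. We look for bounded holomorphic maps
$y_j:U_j\to\C^N$ such that
\begin{equation}\label{integral}
y_j(\mu)=\mathbf e_j+\sum_{i\ne j}\frac{\si_{i-j}}{2\pi\ii}
\int_{\ell_{ij}}e^{\La_i(\nu)-\La_j(\nu)}\,y_i(\nu)\,\frac{d\nu}{\nu-\mu},
\end{equation}
the rays being oriented outwards. These integrals are not singular: we have
$\ell_{ij}\subset U_i$, while $|\nu-\mu|\ge|\nu|\sin\frac\pi N$ for
$\nu\in\ell_{ij}$ and $\mu\in U_j$. For $x\ge1$ the $(i,j)$ operator
therefore has norm at most $Ce^{-2L_{i-j}x}$ with respect to the supremum
norms. So (\ref{integral}) can be solved by iteration when $x$ is large.

The right hand side of (\ref{integral}) extends $Y=(y_0,\dots,y_n)$ to
$\C-\Gamma$. When $\mu$ is close in angle to $\ell_{ij}$, we may rotate this
ray slightly away from $\mu$ inside $U_i$, as the integrand decays
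exponentially at both ends. This shows that $Y$ is bounded and continuous
up to the rays, that $Y\to I$ at infinity, and that $Y(0,x)$ is obtained by
putting $\mu=0$ in (\ref{integral}). The residue theorem gives the required
jumps. Since $\Pi^{-1}Y(\om\mu)\Pi$ solves the same problem, $Y(0,x)$
commutes with $\Pi$. Hence $w^\si$ commutes with $d$, and is diagonal.

Iteration expresses the $(i,j)$ entry of $Y(0,x)-I$ as a sum over polygonal
paths from $\om^i$ to $\om^j$ whose vertices are $N$-th roots of unity. A
path with $r$ edges and length $L$ contributes at most $C^re^{-2Lx}$. The
same holds for $\log Y(0,x)$, with $2C$ in place of $C$, since multiplying
matrices concatenates paths. The path with one edge contributes exactly
$\frac1{\pi\ii}\si_{i-j}K_0(2L_{i-j}x)$. All other paths satisfy
$L\ge L_{i-j}+\eps r$ for some fixed $\eps>0$, because the triangle
inequality is strict for them and $L\ge rL_1$. Taking $(i,j)=(k,0)$ gives
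(\ref{modes}).
\end{proof}

\section{The solution for all $x>0$}\label{all}

\subsection{The main theorem} $ $

\begin{lemma}\label{alcove}
Formula (\ref{qm}) defines a bijection from $\cA$ to the set of all
$\si\in\C^n$ which satisfy $(*)$.
\end{lemma}

\begin{proof}
For $m\in\cA$ the product in (\ref{qm}) has constant term $-1$, so it is
$q_\si$ for some $\si$ satisfying $(*)$. Conversely, given such a $\si$,
list the real zeros of $\al\mapsto q_\si(\om^\al)$, with multiplicity, as a
nondecreasing sequence $(\al_j)_{j\in\Z}$. Then $\al_{j+N}=\al_j+N$. As
$q_\si(0)=-1$, the sum $\sum_{j=0}^n(\al_j-j)$ is a multiple of $N$.
Shifting the indices by one changes it by $N$, so it vanishes for exactly
one indexing. For that indexing, $m_j=\al_j-j$ is the unique preimage of
$\si$.
\end{proof}

\begin{theorem}\label{main} $ $

\no(a) The map $w\mapsto m=\lim_{x\to0}xw_x$ is a bijection from the set of
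global solutions of (\ref{toda}) to $\cA$.

\no(b) For every global solution, $\Psiz_\Si=\Psii_\Si$ for all $\Si$, and
the Stokes factors at both poles are given by (\ref{Q}) and (\ref{qm}). For
large $x$ we have $w=w^\si$, so the asymptotics at infinity are given by
(\ref{modes}).

\no(c) For $\si\in\C^n$, the function $w^\si$ extends to a global solution
if and only if $(*)$ holds. In that case the Riemann-Hilbert problem is
solvable for every $x>0$, and the global solution is given by
(\ref{Yzero}).
\end{theorem}

\begin{proof}
(a) By Proposition \ref{zero} the map is well defined, and $m$ determines
$\si$. In turn $\si$ determines $Y$, and hence $w$, by Proposition
\ref{solves}. So the map is injective.

Its image contains the interior of $\cA$, by Proposition \ref{exist}. Any
$m\in\cA$ is a limit of interior points. By Corollary \ref{compact}, a
subsequence of the corresponding solutions converges to a global solution
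$w$. The characteristic polynomial of $T$ depends continuously on
$(w(1),w_x(1))$, so the Stokes data of $w$ satisfies (\ref{qm}) with the
given $m$. By Lemma \ref{alcove}, $w$ is mapped to $m$.

(b) This collects the results of sections \ref{data} and \ref{rhp}. The
equality $w=w^\si$ follows from (\ref{Yzero}), since $w\to0$ at infinity.

(c) If $(*)$ holds, then $\si$ is the Stokes data of a global solution, by
(a) and Lemma \ref{alcove}. Now apply (b) and Proposition \ref{solves}.
Conversely, suppose that $w^\si$ extends to a global solution, and let
$\si'$ be its Stokes data. Then $w^\si=w^{\si'}$ for large $x$, so
$\si=\si'$ by (\ref{modes}). Thus $(*)$ follows from (\ref{qm}).
\end{proof}

For any $l$, the substitution $w_j\mapsto-w_{l-1-j}$ preserves
(\ref{toda}). By (a), a global solution satisfies the anti-symmetry
condition $w_j+w_{l-1-j}=0$ if and only if $m_j+m_{l-1-j}=0$. So the theorem
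applies to all ten cases considered in \cite{GIL1},\cite{GIL2}.

\subsection{The case $n=3$} $ $

It remains to express the theorem in the notation of \cite{GIL2}, where
$n=3$ and $w_j+w_{3-j}=0$. For $s_1,s_2\in\R$ (called $s_1^\R,s_2^\R$
there), put
\begin{equation}\label{sigma}
\si=(\om^{3/2}s_1,\ \om^3s_2,\ \om^{1/2}s_1).
\end{equation}
This is equivalent to $-q_\si(\om^{-1/2}\la)=p(\la)$, where
\[
p(\la)=\la^4+s_1\la^3-s_2\la^2+s_1\la+1.
\]
For $k\in\frac14\Z$, write $Q_k$ for the matrix (\ref{Q}) on the ray
$\arg\mu=(k-\frac34)\pi$. These are the matrices $Q_k^{(\infty)}$ of
\cite{GIL2}. With $\mu=x\zeta$, our Riemann-Hilbert problem is problem
$(2)'$ of that article, and $w^\si$ is the solution attached to it there.

The real Stokes matrix is
$S=\tilde Q_1\tilde Q_{5/4}\tilde Q_{3/2}\tilde Q_{7/4}$, where
$\tilde Q_k=d^{1/2}Q_kd^{-1/2}$. The connection matrix $E_1$ is defined by
$\Psii_1=\Psiz_1E_1$. Here $\Psii_1$ is our $\Psii_{\Si'}$ for
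$\Si'=\{0<\arg\mu<\frac\pi4\}$. The solution $\Psiz_1$ is normalized by
$\Psiz_1\sim e^{-w}\Om e^{d/\zeta}$ in $\hat\Si$, for
$\Si=\{-\frac\pi4<\arg\mu<0\}$. Let $C_0=\frac14\Om^2$, which is the matrix
of the permutation $j\mapsto-j$.

\begin{corollary}[Theorems 5.4--5.6 of \cite{GIL2}]\label{four}
Let $s_1,s_2\in\R$, and let $\si$ be given by (\ref{sigma}).

\no(a) These conditions are equivalent:

(i) $w^\si$ extends to a global solution;

(ii) the roots of $p$ have modulus $1$;

(iii) the eigenvalues of $SS^{-t}$ have modulus $1$;

(iv) $s_1^2+4s_2+8\ge0$, $\ 2\pm2s_1-s_2\ge0$, and
$|s_1|\le4$.\footnote{The last inequality is not written in \cite{GIL2}. It
selects the bounded region intended there, and excludes points such as
$(s_1,s_2)=(-6,-11)$.}

\no When they hold, the Riemann-Hilbert problem is solvable for all $x>0$.

\no(b) The solutions in (a) are exactly the global solutions with
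$w_j+w_{3-j}=0$. If $2w_j=(\ga_j+o(1))\log x$ as $x\to0$, and we put
$\theta_1=\frac\pi4(\ga_0+1)$, $\theta_2=\frac\pi4(\ga_1+3)$, then
\begin{gather*}
s_1=-2\cos\theta_1-2\cos\theta_2,\qquad
s_2=-2-4\cos\theta_1\cos\theta_2,\\
E_1=\tfrac14C_0Q_{3/4}.
\end{gather*}

\no(c) These conditions are equivalent, and they imply those of (a):

(i) $S^{-1}+S^{-t}>0$;

(ii) $p(\om^k)>0$ for $k=0,1,2,3$;

(iii) $2+s_2>0$ and $2\pm2s_1-s_2>0$.
\end{corollary}

\begin{proof}
(a) Theorem \ref{main} (c) gives the equivalence of (i) and (ii), and the
last assertion. We have $\la^{-2}p(\la)=\tilde p(\la+\la^{-1})$, where
$\tilde p(y)=y^2+s_1y-2-s_2$. So (ii) says that both roots of $\tilde p$ lie
in $[-2,2]$, and this is (iv).

Next, (\ref{rays}) and (\ref{Q}) give
\begin{align*}
\tilde Q_1&=I-s_1e_{10}+s_1e_{23}, & \tilde Q_{5/4}&=I-s_2e_{13},\\
\tilde Q_{3/2}&=I+s_1e_{03}+s_1e_{12}, & \tilde Q_{7/4}&=I-s_2e_{02},
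\end{align*}
and $\tilde Q_{k+1}=\tilde Q_k^{-t}$. As $Q_{k+1/2}=\Pi Q_k\Pi^{-1}$, the
matrix $SS^{-t}$ is conjugate to $Q_1Q_{5/4}\cdots Q_{11/4}=M^4$, where
\[
M=Q_1Q_{5/4}\Pi=\Pi+\si_1e_{11}+\si_2e_{10}+\si_3e_{20}.
\]
The characteristic polynomial of $M$ is $q_\si$, so (iii) is equivalent to
(ii).

(b) For a global solution, the roots of $q_\si(\om^{-1/2}\la)$ are
$\om^{\,j+1/2+m_j}$, where $m_j=\ga_j/2$. Replacing $m_j$ by $-m_{3-j}$
conjugates them. If (\ref{sigma}) holds, then $p$ is real, so $m$ is
anti-symmetric by Lemma \ref{alcove}, and hence so is $w$. Conversely, if
$w$ is anti-symmetric, the roots are
$e^{\pm\ii\theta_1},e^{\pm\ii\theta_2}$. This gives (\ref{sigma}) with the
stated values of $s_1,s_2$.

Since $C_0dC_0=d^{-1}$, comparison with (\ref{canonical}) shows that
$\Psiz_1=4\Psiz_\Si C_0$. By Proposition \ref{connection},
$\Psii_1=\Psii_\Si Q_{3/4}=\Psiz_1\,\frac14C_0Q_{3/4}$.

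(c) Let $G=I+s_1e_{10}$. Multiplying out, we find
\[
GSG^t=\begin{pmatrix}
1&s_1&-s_2&s_1\\ &1&s_1&-s_2\\ &&1&s_1\\ &&&1
\end{pmatrix},
\qquad G(S+S^t)G^t=p(\Pi).
\]
Thus $S^{-1}+S^{-t}=S^{-1}(S+S^t)S^{-t}$ is congruent to $p(\Pi)$, whose
eigenvalues are $p(\pm1)=2\pm2s_1-s_2$ and $p(\pm\ii)=2+s_2$. This proves
the equivalences. Condition (iii) says that $\tilde p(0)<0<\tilde p(\pm2)$,
so it places both roots of $\tilde p$ in $(-2,2)$.
\end{proof}

Theorem 4.1 of \cite{GIL2} also follows. The series in section \ref{large}
converges uniformly when $\si$ is bounded and $\re x$ is large, so $w^\si$
is analytic in $(s_1,s_2,x)$. For $(s_1,s_2)$ near $(0,0)$ it is a real
anti-symmetric solution of (\ref{toda}), by the corollary. Hence it is such
a solution near $x=\infty$ for all real $s_1,s_2$. Formula (\ref{modes})
becomes
\begin{align*}
w_0+w_1&=-\tfrac{\sqrt2}{\pi}\,s_1K_0(2\sqrt2\,x)
+O\big(e^{-(2\sqrt2+\eps)x}\big),\\
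w_0-w_1&=\tfrac1\pi\,s_2K_0(4x)+O\big(e^{-(4+\eps)x}\big).
\end{align*}
We have not addressed Theorem 5.3 of \cite{GIL2}, which gives an explicit
interval of smoothness for solutions that need not be global.

\section{Relation with other approaches}\label{others}

The classification of global solutions and the formulae for their monodromy
data are due to Guest, Its and Lin
\cite{GL},\cite{GIL1},\cite{GIL2},\cite{GIL4} and to Mochizuki \cite{Mo13}.
Connection formulae were found earlier by Tracy and Widom \cite{TW}. The
sufficiency of $S+S^t>0$ is also a case of a theorem of Hertling and Sabbah
\cite{HSa}.

The closest treatment for general $n$ is \cite{GIL4}. There the connection
matrix is either taken as an Ansatz, or computed from a subsidiary o.d.e.\
and an Iwasawa factorization. The Riemann-Hilbert solutions are then matched
with solutions whose existence and uniqueness are proved by p.d.e.\
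methods. Proposition \ref{connection} removes the Ansatz, the subsidiary
o.d.e.\ and the matching, and it reduces uniqueness to Liouville's theorem.
In substance, that proposition says that the real structure is compatible
with the Stokes structure. For general TERP structures, such compatibility
is part of a conjecture of Hertling and Sevenheck \cite{HSe}, which
Mochizuki \cite{Mo11} proved using wild harmonic bundles. Our contribution
is the elementary proof in the Toda case, and the short route from it to
the whole theorem.

Several of the devices used are borrowed. Describing Stokes data by the
rotations of one recessive solution goes back to Sibuya \cite{Sib}. It is
used for equations with a single irregular pole in
\cite{Guz},\cite{GIL4},\cite{Ha}. Solutions of the Toda Lax pair which are
recessive as $|z|\to\infty$ are a standard tool in the ODE/IM correspondence
\cite{LZ},\cite{IL}. The Stokes data was obtained from the behaviour as
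$x\to0$ in \cite{GIL1}; Proposition \ref{zero} adds the remark that the
existence of $m$ need not be known beforehand. The integral equation
(\ref{integral}) and its expansion for large $x$ come from
\cite{Du},\cite{CV93}. The congruence of $S+S^t$ with $p(\Pi)$ is due to
Horocholyn \cite{Ho}. Lemma \ref{ahlfors} is the argument of Ahlfors
\cite{Ah}, applied to the norm of the Higgs field as in Simpson \cite{Sim}.
Existence is obtained by a variational method in \cite{GIL4} as well.

\appendix
\section{Estimates for radial solutions}\label{estimates}

Put $a_j=e^{2(w_{j+1}-w_j)}$ and $h=\frac1N\sum_ja_j$. In terms of the
Laplacian $\De$ of the $z$-plane, (\ref{toda}) is
\begin{equation}\label{laplace}
\De w_j=2(a_{j-1}-a_j).
\end{equation}
Since $\prod_ja_j=1$, we have $N(h-1)=\sum_j(a_j-1-\log a_j)\ge0$. As
$\tr w=0$, an upper bound for $h$ gives a bound for $w$, and also an
estimate $|w|^2\le C(h-1)$.

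\begin{lemma}\label{ahlfors}
There is a constant $c=c(N)>0$ such that every solution satisfies
\begin{equation}\label{key}
\De\log h\ge c\,(h-1).
\end{equation}
If the solution is defined on $[x-r,x+r]\subset(0,\infty)$, then
$h(x)\le1+8/(cr^2)$.
\end{lemma}

\begin{proof}
Let $b_j=a_j/h$, so that $\sum_j(b_j-1)=0$. By (\ref{laplace}),
$\De\log a_j=4(2a_j-a_{j+1}-a_{j-1})$. As $\log h$ is a convex function of
the variables $\log a_j$,
\[
\De\log h\ge\tfrac1N\sum_jb_j\,\De\log a_j
=\tfrac{4h}N\sum_j(b_{j+1}-b_j)^2\ge4ch\sum_j(b_j-1)^2
\]
for some $c>0$. It remains to see that the last sum is at least
$\frac14(1-\frac1h)$. This is clear if some $b_j<\frac12$. Otherwise we add
the inequalities $\log b_j\ge(b_j-1)-(b_j-1)^2$, valid for
$b_j\ge\frac12$, and obtain $\sum_j(b_j-1)^2\ge N\log h\ge1-\frac1h$.

On the disc $|z-x|<r$, the function $g=8r^2c^{-1}(r^2-|z-x|^2)^{-2}$
satisfies $\De\log g=cg$ and tends to infinity at the boundary. So $h/g$ has
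an interior maximum. At that point (\ref{key}) gives $h-1\le g$, hence
$h/g\le1+1/g\le1+1/g(x)$. Therefore $h(x)\le g(x)+1$.
\end{proof}

\begin{corollary}\label{compact}
Suppose that a sequence of solutions is defined on intervals which exhaust
$(0,\infty)$. Then a subsequence converges, in $C^2$ on compact sets, to a
global solution.
\end{corollary}

\begin{proof}
On compact sets the lemma bounds $w$, and then (\ref{laplace}) bounds
$(xw_x)_x$, hence also $w_x$. Apply the Arzel\`a-Ascoli theorem.
\end{proof}

Now let $t=\log x$ and $H=\log(x^2h)$. Then (\ref{key}) and
(\ref{laplace}) give
\begin{equation}\label{convex}
H_{tt}\ge c\,(e^H-e^{2t})\ge0,\qquad |w_{tt}|\le Ce^H.
\end{equation}

\begin{proposition}\label{ends}
Every global solution satisfies (\ref{decay}).
\end{proposition}

\begin{proof}
Letting $r\to x$ in Lemma \ref{ahlfors} gives $h\le1+8/(cx^2)$.

In particular $\log h\to0$ as $x\to\infty$. We have $\De\log h\ge c\log h$,
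whereas $\De e^{-\sqrt c\,x}\le ce^{-\sqrt c\,x}$. By the maximum principle,
$\log h\le Ce^{-\sqrt c\,x}$ for $x\ge1$. Thus $w$ and $(xw_x)_x$ decay
exponentially. So $xw_x$ converges exponentially to a limit, and this limit
is zero because $w$ is bounded.

The same bound on $h$ shows that the convex function $H$ is bounded above
as $t\to-\infty$. It is therefore nondecreasing, and
$\int_{-\infty}^0H_{tt}\,dt\le H_t(0)$. By (\ref{convex}) the monotone
function $e^H=x^2h$ is integrable on $(-\infty,0]$, so it tends to zero.
This means that $xW\to0$.
\end{proof}

\begin{proposition}\label{exist}
For each $m$ in the interior of $\cA$, there is a global solution with
$w=m\log x+O(1)$ as $x\to0$.
\end{proposition}

\begin{proof}
For $\tau\ge1$, minimize
\[
\int_{-\tau}^{\tau}\Big(\tfrac12\sum_j(w_j)_t^2+e^{2t}\sum_ja_j\Big)\,dt
\]
over trace-free $w$ with $w=-\tau m$ at $t=-\tau$ and $w=0$ at $t=\tau$. The
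potential is smooth and nonnegative, so a smooth minimizer exists. Its
Euler-Lagrange equation is (\ref{laplace}).

Let $\de=\min_j(1+m_{j+1}-m_j)>0$. At $t=-\tau$ we have $H\le-2\de\tau$. At
$t=0$, Lemma \ref{ahlfors} bounds $H$ and $w$ independently of $\tau$. By
convexity, $H\le2\de t+C$ on $[-\tau,0]$, so $|w_{tt}|\le Ce^{2\de t}$
there. The function $w-tm$ vanishes at $t=-\tau$ and is bounded at $t=0$.
The Dirichlet Green's function of $[-\tau,0]$ with pole $s$ is at most
$|s|$. Hence
\[
|w-tm|\le C+C\int_{-\infty}^0|s|\,e^{2\de s}\,ds
\qquad(-\tau\le t\le0),
\]
with constants independent of $\tau$. Now let $\tau\to\infty$ and apply
Corollary \ref{compact}.
\end{proof}

\end{document}
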